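\documentclass[english,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\epsilon{\varepsilon}

\begin{document}
\title{Exact quantum speed limits and convergence rates for piecewise constant pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the time-optimal control of a two-level quantum system driven by two resonant controls with $N$ constant steps. A single formula gives the global minimum time of every state-to-state transfer for $N\geq2$ and of every one-qubit gate for $N\geq3$. With one control, we prove that sampling costs a time of order $N^{-3}$ for population inversion and for the Landau-Zener problem, and we compute the oscillating prefactors. In any dimension, we establish an $N^{-2}$ law with its exact constant for regular problems, without uniqueness or second-order assumptions. These results disprove the exponential convergence previously inferred from numerical data. We also show that the $N^{-2}$ rate conjectured for all linear systems can fail.
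\end{abstract}

\section{Introduction}
Quantum operations have to be completed before coherence is lost, which makes their minimum duration a basic quantity of quantum control~\cite{glaser,deffner}. The Pontryagin Maximum Principle (PMP) gives access to this time in low dimension~\cite{tutorial}. For a two-level system, solutions are known with two controls~\cite{tutorial,rossi,garon,albertini} and with one~\cite{mason,hegerfeldt}. All of them allow the field to change at any instant.

A waveform generator, on the other hand, holds the field constant during each sampling period. Bourdin and Tr\'elat extended the PMP to such controls~\cite{bt16} and proved, without a rate, that the sampled solutions converge to the continuous ones~\cite{bt23}. Dionis and Sugny~\cite{ds} applied this principle to two-level systems and solved the resulting equations by numerical shooting. They concluded that the minimum time converges exponentially with the number $N$ of steps. They also derived an $N^{-2}$ law for a linearized model and conjectured it for all linear systems. In control theory, error bounds are available for general time discretizations~\cite{veliov}, for the time-optimal control of the heat equation~\cite{wang} and for bang-singular controls~\cite{felgenhauer}. The asymptotically best position of the sampling times was found by Bini and Buttazzo for linear-quadratic problems~\cite{bini}. A recent work treats the same question, together with the leading cost, for bilinear systems, assuming in the smooth case a coercive quadratic expansion of the cost~\cite{grids}.

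Our main result is an exact solution at finite $N$. With two resonant controls, we obtain the minimum time and an optimal pulse for arbitrary states and gates, and we prove global optimality even when the durations of the steps are free. With one control, we show that the two benchmarks of Ref.~\cite{ds} converge as $N^{-3}$, with a prefactor set by the position of the switching times in the grid. To our knowledge, neither the exact solution nor these laws were known. We then prove an $N^{-2}$ law in any dimension. Its form agrees with what Refs.~\cite{bini,grids} lead one to expect. What we add is that it holds for the minimum time to an exact target under first-order assumptions alone, so that degenerate and non-unique optima are included. All the results are analytical.

Section~\ref{sec2} fixes the notation and recalls the discrete PMP. The problem with two controls is solved in Sec.~\ref{sec3}, and the case of one control is the subject of Sec.~\ref{sec4}. Section~\ref{sec5} deals with systems of any dimension and Sec.~\ref{sec6} with the linear model. We conclude in Sec.~\ref{sec7}. The longer proofs are given in Appendices~\ref{appA}, \ref{appB} and~\ref{appC}.

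\section{Methodology}\label{sec2}
All our models are of the form
\begin{equation}\label{sys}
\dot X=\Big(H_0+\sum_{j=1}^m u_jH_j\Big)X,\qquad |u|\leq1,
\end{equation}
where the $H_j$ are real $n\times n$ matrices and $|\cdot|$ is the Euclidean norm. The state belongs to a closed submanifold $M$ of $\mathbb{R}^n$ to which the fields $H_jX$ are tangent. This covers Bloch vectors, density matrices and propagators, as well as linear systems after adding a constant coordinate.

Let $X_f\neq X_0$ be reachable from $X_0$. We denote the minimum time by $t^*$ for measurable controls, by $t_N$ for $N$ constant steps of equal duration $T=t_N/N$, and by $\hat t_N$ for at most $N$ steps of free durations. By compactness, these minima are attained when finite, and $t^*\leq\hat t_N\leq t_N$.

An adjoint state is a solution of $\dot P=-(H_0+\sum_ju_jH_j)^\intercal P$, regarded as a linear form on the tangent space of $M$ at $X(t)$. It defines the switching vector $h$ and the Pontryagin Hamiltonian $H_P$:
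$$
h_j=P^\intercal H_jX,\qquad H_P=P^\intercal H_0X+u\cdot h .
$$
A pulse achieving $t_N$ or $\hat t_N$ has a nonzero adjoint state such that its value $u^{(k)}$ on each step $I_k$ satisfies
\begin{equation}\label{pmp}
u^{(k)}\cdot\int_{I_k}h\,dt=\Big|\int_{I_k}h\,dt\Big| .
\end{equation}
This is the discrete PMP~\cite{bt16}. Here it is simply the Fritz John multiplier rule for the finite-dimensional problem whose variables are the $u^{(k)}$ and the total time, the relative durations being fixed.

We need the following standard compactness property (compare Ref.~\cite{bt23}), in which all pulses are rescaled to the interval $[0,t^*]$.

\begin{lemma}\label{compact}
Let $u_N$ be optimal discrete pulses whose durations tend to $t^*$, with adjoint states $P_N$ of unit norm at the final time. Along a subsequence, $u_N$ converges weakly to a time-optimal control $u$, and $X_N$, $P_N$, $h_N$ converge uniformly to the trajectory of $u$, a nonzero adjoint state and its switching vector $h$. If the longest step tends to zero, then $u\cdot h=|h|$ almost everywhere.
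\end{lemma}
\begin{proof}
The admissible controls form a weak-$*$ compact set, and the solutions of a linear differential equation converge uniformly when its coefficients converge weak-$*$. If the steps shrink, the step averages $\bar h_N$ of $h_N$ converge uniformly to $h$. The identity $\int u_N\cdot\bar h_N=\int|\bar h_N|$ then passes to the limit.
\end{proof}

\section{The exact solution with two controls}\label{sec3}
\subsection{A family of lower bounds}
We consider the Hamiltonian $\frac12(\omega_x\sigma_x+\omega_y\sigma_y)$ with $\omega_x^2+\omega_y^2\leq1$. For a unit vector $\nu$, the matrix $R_\nu(\theta)=e^{-i\theta\nu\cdot\sigma/2}$ rotates the Bloch vector by $\theta$ about $\nu$. The $k$th step of a pulse produces $U_k=R_{e(\varphi_k)}(\tau_k)$, where $e(\varphi)=(\cos\varphi,\sin\varphi,0)$. The flip angle $\tau_k\geq0$ is at most the duration of the step.

For $U\in SU(2)$, we define $\|U\|\in[0,2\pi]$ by $\cos(\|U\|/2)=\frac12\mathrm{Tr}\,U$. This angle is twice the distance from $U$ to the identity on the sphere $S^3$, so that $\|UV\|\leq\|U\|+\|V\|$. Moreover, $U$ moves a Bloch vector by an angle at most $\|U\|$.

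Two tasks are treated together, the transfer from $X_0$ to $X_f\neq X_0$ and the generation of a gate $U_f\neq1$ in $SU(2)$. Each is described by a function of one real variable,
$$
D(\gamma)=\angle\big(X_0,R_z(-\gamma)X_f\big)\qquad\textrm{or}\qquad D(\gamma)=\|R_z(-\gamma)U_f\| .
$$
If the two states have polar angles $\theta_0$, $\theta_f$ and azimuths $0$, $\alpha$, we have respectively
$$
\cos D=\cos\theta_0\cos\theta_f+\sin\theta_0\sin\theta_f\cos(\alpha-\gamma),\qquad
\cos\frac D2=\Re\big[e^{i\gamma/2}(U_f)_{11}\big].
$$

We observe the dynamics in a frame which turns about the $z$-axis by an arbitrary angle $\beta_k$ at step $k$. With $\gamma_0=0$ and $\gamma_k=\beta_1+\dots+\beta_k$, we have
\begin{equation}\label{prod}
R_z(-\gamma_N)U_N\cdots U_1=W_N\cdots W_1,\qquad W_k=R_z(-\gamma_k)U_kR_z(\gamma_{k-1}).
\end{equation}
The trace of $W_k$ equals that of $R_z(-\beta_k)U_k$, and it does not depend on the phase $\varphi_k$. We find $\|W_k\|=\Theta(\tau_k,\beta_k)$, where
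$$
\Theta(\tau,\beta)=2\arccos\Big(\cos\frac\tau2\cos\frac\beta2\Big).
$$
By the triangle inequality, any pulse performing the task satisfies
\begin{equation}\label{bound}
D(\beta_1+\dots+\beta_N)\leq\sum_{k=1}^N\Theta(\tau_k,\beta_k)\qquad\textrm{for all real }\beta_1,\dots,\beta_N.
\end{equation}

Rotating frames play a related role in quantum Zermelo navigation~\cite{brody}, where the frame is imposed by a drift. Here the frame is a free parameter to be optimized. In continuous time, a variational formula of this type is known for a class of step-two nilpotent groups~\cite{li}.

\subsection{Pulses reaching the bounds}
Equality in Eq.~\eqref{bound} is obtained by aligning the axes of all the $W_k$.

\begin{lemma}\label{attain}
Let $0<\tau_k<\pi$ and $\gamma=\sum_k\beta_k$. Assume that Eq.~\eqref{bound} is an equality for these values, that $\partial_\beta\Theta(\tau_k,\beta_k)$ has the same value $\kappa$ for all $k$, and that
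\begin{equation}\label{touch}
D(\gamma+\epsilon)\leq D(\gamma)+\kappa\epsilon+o(\epsilon)\qquad(\epsilon\to0).
\end{equation}
Then, for some $\varphi$, the task is performed by the flip angles $\tau_k$ and the phases $\varphi_k=\varphi+\gamma_{k-1}+\beta_k/2$.
\end{lemma}
\begin{proof}
With these phases, $W_k=R_z(-\beta_k/2)R_{e(\varphi)}(\tau_k)R_z(-\beta_k/2)$, that is
$$
W_k=\cos\frac{\tau_k}2\cos\frac{\beta_k}2-i\Big[\sin\frac{\tau_k}2\,e(\varphi)-\cos\frac{\tau_k}2\sin\frac{\beta_k}2\,e_z\Big]\cdot\sigma .
$$
Since $\sin(\Theta/2)\,\partial_\beta\Theta=\cos(\tau/2)\sin(\beta/2)$, every $W_k$ has the axis $\nu=\sqrt{1-\kappa^2}\,e(\varphi)-\kappa e_z$. Their product is $R_\nu(D)$, with $D=D(\gamma)>0$. The azimuth $\varphi$ is free. By Eq.~\eqref{prod}, it remains to find a unit vector $\nu$ with $\nu_z=-\kappa$ such that $R_\nu(D)$ sends $X_0$ to $Y=R_z(-\gamma)X_f$, or is equal to $R_z(-\gamma)U_f$.

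For a transfer with $D<\pi$, take $\nu=X_0\times Y/\sin D$. Differentiating $\cos D=X_0\cdot Y$ gives $D'=-\nu_z$, and Eq.~\eqref{touch} gives $D'=\kappa$. If $D=\pi$, any $\nu\perp X_0$ sends $X_0$ to $Y$, and $\nu_z$ can take any value in $[-\sin\theta_0,\sin\theta_0]$. In this case $D(\gamma+\epsilon)=\pi-|\epsilon|\sin\theta_0+o(\epsilon)$, so that Eq.~\eqref{touch} implies $|\kappa|\leq\sin\theta_0$.

For a gate with $D<2\pi$, take the axis of $R_z(-\gamma)U_f$. Differentiating the trace gives again $-\nu_z=D'=\kappa$. If $D=2\pi$, both matrices equal $-1$ for any $\nu$.
\end{proof}

\subsection{The minimum time}
\begin{theorem}\label{th1}
For any transfer and $N\geq2$, and for any gate and $N\geq3$,
\begin{equation}\label{main}
t_N=\hat t_N=\max_{\gamma:\ |\gamma|\leq D(\gamma)}\ 2N\arccos\frac{\cos\big(D(\gamma)/2N\big)}{\cos(\gamma/2N)} .
\end{equation}
If $\gamma_*$ is a maximizer, this time is reached with equal steps of unit amplitude and phases $\varphi_k=\varphi+(k-\frac12)\gamma_*/N$, $k=1,\dots,N$, where $\varphi$ is given by the proof of Lemma~\ref{attain}.
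\end{theorem}
\begin{proof}
The maximum is taken over a compact set containing $0$. Call it $NT$. Since $D(0)>0$ and $D/2N<\pi/2$, we have $0<T<\pi$ and $|\gamma_*|<D(\gamma_*)<N\pi$. The definition of $T$ then means that $D(\gamma)\leq N\Theta(T,\gamma/N)$ near $\gamma_*$, with equality at $\gamma_*$. Lemma~\ref{attain} applies with $\tau_k=T$ and $\beta_k=\bar\beta=\gamma_*/N$. Hence $t_N\leq NT$.

Suppose now that a pulse with $N$ steps of arbitrary, possibly zero, durations performs the task in a time smaller than $NT$. Its mean flip angle satisfies $0<\bar\tau<T$. We prove in Appendix~\ref{appA} that the function $s\mapsto\Theta(s\bar\tau,s\bar\beta)$, $s\geq0$, lies below its tangent at $s=1$. The numbers $s_k=\tau_k/\bar\tau$ have mean 1. Equation~\eqref{bound} with $\beta_k=s_k\bar\beta$ therefore gives
$$
D(\gamma_*)\leq N\Theta(\bar\tau,\bar\beta)<N\Theta(T,\bar\beta)=D(\gamma_*),
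$$
a contradiction. Hence $\hat t_N\geq NT$.
\end{proof}

In particular, the saturation of the amplitude, which is assumed in Ref.~\cite{ds}, is justified for equal steps. For a gate defined up to a global phase, one takes the smaller of the times obtained for $U_f$ and $-U_f$.

The method also applies to an imposed irregular grid. An example is the second convention of Ref.~\cite{ds}, where the period is fixed and the last step is shorter.

\begin{proposition}
A transfer can be performed with $N\geq2$ steps of given durations $T_k\in(0,\pi)$ if and only if $D(\sum_k\beta_k)\leq\sum_k\Theta(T_k,\beta_k)$ for all $\beta\in[-\pi,\pi]^N$.
\end{proposition}
\begin{proof}
Necessity follows from Eq.~\eqref{bound}, because $\Theta$ is nondecreasing in $\tau$ on this domain. Conversely, let $\lambda\in[0,1]$ be the smallest number for which the inequalities hold with $\lambda T_k$ in place of $T_k$. We have $\lambda>0$ since $D(0)>0$, and equality occurs at some $\beta$ by compactness. This point is interior to the cube, because $\Theta(\tau,\pm\pi)=\pi\geq D$ and the other terms are positive. Varying $\beta$ at fixed sum shows that the derivatives $\partial_\beta\Theta$ are equal, and varying $\beta_1$ alone gives Eq.~\eqref{touch}. Lemma~\ref{attain} provides a pulse of amplitude $\lambda$.
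\end{proof}

\subsection{Closed-form examples}
Consider the transfer from $(1,0,0)$ to $(\cos\alpha,\sin\alpha,0)$, $0<\alpha\leq\pi$. At $\gamma=\alpha-\pi$, we have $D(\gamma+\epsilon)=\pi-|\epsilon|$, so that Eq.~\eqref{touch} holds for any $|\kappa|\leq1$. By Lemma~\ref{attain}, the corresponding value in Eq.~\eqref{main} is a feasible time, and it is thus the maximum:
\begin{equation}\label{equator}
t_N=2N\arccos\frac{\cos\frac{\pi}{2N}}{\cos\frac{\pi-\alpha}{2N}},\qquad
\varphi_k=\pm\frac\pi2-\Big(k-\frac12\Big)\frac{\pi-\alpha}N .
\end{equation}
For the gate $R_z(\alpha)$, $0<\alpha\leq2\pi$, the same argument at $\gamma=\alpha-2\pi$ leads to
$$
t_N=2N\arccos\frac{\cos\frac{\pi}{N}}{\cos\frac{2\pi-\alpha}{2N}} .
$$
This is the perimeter of the regular spherical $N$-gon of area $\alpha$. This special case of Theorem~\ref{th1} is thus a form of the classical isoperimetric inequality for spherical polygons.

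The benchmark of Ref.~\cite{ds} is $\alpha=\pi/2$ in Eq.~\eqref{equator}, for which $t^*=\pi\sqrt3/2$. Using $\ln\cos x=-x^2/2-x^4/12+O(x^6)$, we obtain
\begin{equation}\label{bench}
t_N=\frac{\pi\sqrt3}2\Big(1+\frac{\pi^2}{96N^2}+O(N^{-4})\Big).
\end{equation}
The convergence is therefore quadratic and not exponential. The numerical values of Ref.~\cite{ds} agree with this conclusion. Equation~\eqref{equator} evaluates to $t_3\simeq2.75292$, the time found there by shooting. Since $\pi^2/96\simeq0.10$, Eq.~\eqref{bench} also reproduces the relative differences $10^{-3}$ and $10^{-5}$ quoted for $N=10$ and $100$.

\section{Third-order convergence with one control}\label{sec4}
\subsection{Population inversion}
With a single control $|\omega(t)|\leq1$ and a constant offset $\Delta>0$, the Bloch equations read
\begin{equation}\label{one}
\dot x=-\Delta y,\qquad \dot y=\Delta x-\omega z,\qquad \dot z=\omega y .
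\end{equation}
We set $\Omega=\sqrt{1+\Delta^2}$. For $\Delta<1$, Boscain and Mason~\cite{mason} proved that exactly four time-optimal controls connect the north pole to the south pole. Each consists of two bang arcs of opposite signs, with durations $(\pi\pm\arccos\Delta^2)/\Omega$ in either order. Thus $t^*=2\pi/\Omega$.

\begin{theorem}\label{th2}
Let $0<\Delta<1$ and let $\xi_N$ be the fractional part of $N(\pi-\arccos\Delta^2)/2\pi$. The minimum inversion time satisfies
$$
t_N=t^*+\frac{\xi_N(1-\xi_N)}3\Big(\frac{t^*}N\Big)^3+o(N^{-3}).
$$
\end{theorem}

The proof is given in Appendix~\ref{appB}. The exponent 3 arises because the switching takes place on the equator, where the switching function has a double zero. The expansion is achieved by two bangs separated by one step of intermediate amplitude, which is the shape observed in Ref.~\cite{ds}.

The prefactor cannot be small for two consecutive values of $N$, which rules out an exponential convergence. When $\arccos(\Delta^2)/\pi$ is irrational, its values are dense in $[0,1/12]$. A scatter of the times $t_N$ is therefore present in the exact solution, whereas the scatter seen in Ref.~\cite{ds} was attributed to numerical instabilities.

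\subsection{The Landau-Zener problem}
After exchanging the axes $x$ and $z$ and rescaling time, the Landau-Zener problem becomes the transfer from $(a,0,b)$ to $(-a,0,b)$ for Eq.~\eqref{one}, with $a,b>0$ and $a^2+b^2=1$. The parameters of Ref.~\cite{ds} correspond to $\Delta=1/4$ and $a=2b$. For $a>\Delta b$, the optimal control~\cite{hegerfeldt} takes successively the values $-1$, $0$ and $+1$. Each bang lasts a time $s$, with
\begin{equation}\label{lz}
s=\frac2\Omega\arcsin\sqrt{\frac{\Omega^2b}{2(b+\Delta a)}},\qquad t^*=2s+\frac2\Delta\arcsin(a-\Delta b).
\end{equation}

\begin{theorem}\label{th3}
Let $a>\Delta b$ and let $\xi_N$ be the representative of $Ns/t^*$ modulo 1 in the interval $\Xi=\big[\frac{\sqrt3-3}6,\frac{\sqrt3+3}6\big)$. Then
$$
t_N=t^*+F(\xi_N)\Big(\frac{t^*}N\Big)^3+o(N^{-3}),\qquad F(\xi)=\frac{\xi^2}3\Big(\frac{\sqrt3}2-\xi\Big).
$$
\end{theorem}

The proof, also in Appendix~\ref{appB}, gives the limiting shape of the optimal pulse. Along a sequence where $\xi_N\to\xi\in\Xi$, the amplitudes that follow the first bang tend to $-(3-\sqrt3)\,\xi\,(\sqrt3-2)^j$, $j=0,1,\dots$ The optimal pulse thus reaches the singular value $0$ through damped oscillations.

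\section{Time-optimal control in any dimension}\label{sec5}
We return to the general system~\eqref{sys}. We say that a time-optimal control $u$ is \emph{regular} if it has the following two properties:
\begin{itemize}
\item There is an adjoint state with $H_P=1$, $h(t)\neq0$ on $[0,t^*]$ and $u=h/|h|$.
\item Any adjoint state whose switching vector is collinear with $u$ at all times is a multiple of this one.
\end{itemize}
Both conditions involve only first variations. A regular control is analytic, because $(X,P)$ then solves an analytic differential equation. We associate with it the function $f=|h|\,|\dot u|^2$.

\begin{theorem}\label{th4}
If all the time-optimal controls are regular, then
\begin{align*}
\lim_{N\to\infty}N^2(t_N-t^*)&=\frac{t^{*2}}{24}\min_u\int_0^{t^*}f\,dt,\\
\lim_{N\to\infty}N^2(\hat t_N-t^*)&=\frac1{24}\min_u\Big(\int_0^{t^*}f^{1/3}dt\Big)^3,
\end{align*}
where the minima run over the time-optimal controls.
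\end{theorem}

Only two cases can thus occur for a regular problem. Either a constant control is optimal and $t_N=t^*$ for all $N$, or the convergence is exactly quadratic. The proof is in Appendix~\ref{appC}. For the lower bound, we do not estimate the distance between the discrete and continuous optima, which is where coercivity would be needed. We start instead from the discrete optimum and construct a measurable control that is faster by the stated amount.

As a check, take the system of Sec.~\ref{sec3}, for which optimal controls have unit norm. An adjoint state is described by a vector $L$ with $\dot L=u\times L$ and $h=(L_x,L_y)$. If $h=\mu u$, then $\mu$ and $L_z$ are constant, and $\mu=0$ forces $L=0$. The PMP then shows that all optimal controls are regular, with $|h|=1$ and $f=\dot\varphi^2$ constant. A total phase sweep of $\pi/2$ gives back Eq.~\eqref{bench}. The gates $R_z(\alpha)$ are covered as well, although their optimal controls form a continuous family and are not strict minima.

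\section{Convergence in a linear system}\label{sec6}
The linearized model of Ref.~\cite{ds} is $\dot Z=i\omega Z+u$, where $Z$ and $u$ are complex, $|u|\leq1$, and $\omega$ is now a constant offset. For the transfer from $0$ to $1$, we have $t^*=1$ and $f=\omega^2$. Theorem~\ref{th4} gives the correction $\omega^2/24N^2$ computed there. More generally, it proves the conjectured $N^{-2}$ rate for every regular linear problem without a constant optimal control.

Without regularity, the conjecture is false, even for this model. Take $\omega=1$, $Z(0)=1$ and $Z_f=(1-i)e^{i}$. The set reachable at time $t$ is a disk of center $e^{it}$. Its radius is $t$ for measurable controls and $2N|\sin(t/2N)|$ for $N$ equal steps. With $t=1+\epsilon$, we have
$$
Q(\epsilon):=t^2-|Z_f-e^{it}|^2=\epsilon^2+2\epsilon-2+2\cos\epsilon-2\sin\epsilon=\frac{\epsilon^3}3+O(\epsilon^4).
$$
Since $Q(0)=Q'(0)=0$ and $Q''<0$ on $[-1,0)$, the function $Q$ is negative on this interval and $t^*=1$. With $N$ steps, the target is reachable if and only if
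$$
Q(\epsilon)\geq t^2-4N^2\sin^2\frac t{2N}=\frac{t^4}{12N^2}+O(N^{-4}).
$$
We deduce that
$$
t_N-t^*\sim(2N)^{-2/3}.
$$
The optimal trajectory is here abnormal ($H_P=0$). Dividing $Z$ and $t$ by a large $\omega$ brings this example as close to the origin as desired.

\section{Conclusion}\label{sec7}
We have obtained the exact speed limit of a resonantly driven two-level system for a finite number of constant steps. For any transfer or gate, equal steps of maximum amplitude with phases in arithmetic progression are globally optimal, and they are found by a maximization in one variable. The convergence to the continuous limit is algebraic in all the cases studied. Its exponent depends on the type of the optimal trajectory and not on the linear or bilinear nature of the dynamics. The cost of sampling remains small in practice, of the order of $0.1\%$ with ten steps in Eq.~\eqref{bench}.

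Our results with one control are asymptotic and do not cover inversion for $\Delta\geq1$. Other open questions are the extension of Theorem~\ref{th1} to nonzero offsets, and of the $N^{-3}$ law to singular arcs in higher dimension.

\appendix

\section{The tangent inequality}\label{appA}
Let $0\leq A\leq B<\pi/2$, $B>0$, and $g(s)=\arccos(\cos As\cos Bs)$. We show that $g\leq l$ on $[0,\infty)$, where $l$ is the tangent to $g$ at $s=1$. Theorem~\ref{th1} uses this with $\{A,B\}=\{\bar\tau/2,|\bar\beta|/2\}$. If $A=0$, then $g(s)\leq Bs=l(s)$, so we assume $A>0$.

Set $a=As$ and $b=Bs$. Differentiating $\cos g$ twice gives
$$
g''\sin^3g=\cos a\cos b\,(A^2\sin^2b+B^2\sin^2a)-2AB\sin a\sin b .
$$
Let $J$ be the interval where $a\leq\pi/2$ and $b\leq\pi$. On $J$, the inequalities $0\leq a\cos a\leq\sin a$ and $\sin b\cos b\leq b$ give
$$
A^2\cos a\cos b\sin^2b\leq AB\sin a\sin b .
$$
The inequalities $b\cos b\leq\sin b$ and $0\leq\sin a\cos a\leq a$ give the same bound for the term in $B^2$. Hence $g$ is concave on $J$, and $g\leq l$ there.

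The point $s_1=\pi/2B>1$ belongs to $J$, with $g(s_1)=\pi/2$ and $g'(s_1)=B\cos(\pi A/2B)\geq B-A$. By concavity,
$$
l(s)\geq\frac\pi2+(B-A)(s-s_1)\qquad\textrm{for }s\geq s_1 .
$$
If $s\notin J$ and $s\leq2s_1$, both $a$ and $b$ lie in $[\pi/2,\pi]$, so that $g\leq\pi/2\leq l$. If $s>2s_1$, we use $\cos a\cos b\geq-\sin^2\frac{b-a}2$ to get $g\leq\frac\pi2+(B-A)\frac s2\leq l$.

\section{Proofs in the case of one control}\label{appB}
We prove Theorems~\ref{th2} and~\ref{th3} together, with $T_0=t^*/N$. Both prefactors are continuous functions of $\xi$ modulo 1, since $F$ takes the same value at the two ends of $\Xi$. It is therefore enough to work along subsequences on which $\xi_N$ converges modulo 1.

\subsection{The continuous trajectories}
We first verify that the Landau-Zener optimum is unique. Let $S(t)=\int_0^t|y|$. As long as $S\leq a/\Delta$, Eq.~\eqref{one} gives $x\geq a-\Delta S\geq0$ and $|z|\geq(b-S)_+$. Hence
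$$
\dot S\leq V(S):=\big[1-(a-\Delta S)^2-(b-S)_+^2\big]^{1/2}.
$$
Reaching the plane $x=0$ thus takes at least the time $\int_0^{a/\Delta}dS/V$, which is half the value of $t^*$ in Eq.~\eqref{lz}. Equality forces $x=a-\Delta S$ and $z=(b-S)_+$, that is $\omega=-1$ followed by $\omega=0$. The second half of the transfer follows from the symmetry $(x,t,\omega)\to(-x,-t,-\omega)$.

In both problems, an optimal trajectory therefore consists of a bang of duration $s$, an arc of the equator on which $y\neq0$, and a bang of duration $s'$, with $0<s,s'<2\pi/\Omega$. For the inversion, the equatorial arc reduces to the switching point. Indeed, $z=(\Delta^2+\cos\Omega t)/\Omega^2$ vanishes there, and $|y|=\sqrt{1-\Delta^2}$.

Near this arc, we use the coordinate $r=-\mathrm{sgn}(y)(x-x_1)/\Delta$, where $x_1$ is the value of $x$ at the first junction. With $\rho(r)^2=1-x^2$, we have
$$
\dot r=\sqrt{\rho^2-z^2},\qquad \frac{dz}{dr}=\omega\,\mathrm{sgn}(y).
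$$
Trajectories are thus graphs of 1-Lipschitz functions $z(r)$, and a constant step is a straight segment. Up to the sign of $z$, the optimal trajectory is the graph of $\zeta(r)=\max(-r,0,r-\ell)$, with $\ell=0$ for the inversion and $\ell>0$ for the Landau-Zener problem.

Fix a small $\epsilon>0$. We call \emph{detour} a trajectory which follows the two bang arcs outside $-\epsilon\leq r\leq\ell+\epsilon$, and along which $y$ does not vanish in between. The Lipschitz bound gives $z\geq\max(-r,r-\ell)$, hence $|z|\geq\zeta$. As in the classical clock-form method~\cite{piccoli}, the duration of a detour can be written as $t^*+\int\mathcal{E}\,dr$, with
\begin{equation}\label{delay}
\mathcal{E}=\frac1{\sqrt{\rho^2-z^2}}-\frac1{\sqrt{\rho^2-\zeta^2}}\geq\frac{z^2-\zeta^2}{2\rho^3}\geq0 .
\end{equation}
The first inequality is an equality up to a factor $1+O(z^2)$. Near the first junction, we set $r=\rho(0)Tv$ and $z=\rho(0)Tw(v)$. When $v$ and $w$ remain bounded, the delay is to leading order $T^3$ times the integral of $\frac12(w^2-v^2)$ if $\ell=0$, and of $\frac12(w^2-v_-^2)$ if $\ell>0$, where $v_-=\max(-v,0)$.

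\subsection{Two limit problems}
Let $w$ be 1-Lipschitz on $\mathbb{R}$ and affine between the nodes $v_j=j-\xi$, $j\in\mathbb{Z}$.

(i) Suppose that $\xi\in[0,1]$ and $w\geq|v|$. On $[-\xi,1-\xi]$, the function $w$ lies above the chord of $|v|$. The minimum is obtained with this chord and $w=|v|$ elsewhere:
$$
\frac12\int(w^2-v^2)\geq\frac{\xi^2+\xi(1-\xi)+(1-\xi)^2}6-\frac{\xi^3+(1-\xi)^3}6=\frac{\xi(1-\xi)}3 .
$$

(ii) Suppose that $\xi\in\Xi$ and $w\geq-v$. Let $q=\sqrt3-2$, a root of $q^2+4q+1$. Let $\bar w$ be the piecewise affine function with nodal values $\bar w_j=\xi-j$ for $j\leq0$ and $\bar w_j=\xi q^j$ for $j\geq0$. It is admissible because $(3-\sqrt3)|\xi|<1$. For the hat function $\Lambda_j$ centered at $v_j$, we have
$$
\int\bar w\Lambda_j=\frac{\bar w_{j-1}+4\bar w_j+\bar w_{j+1}}6 .
$$
This quantity is zero for $j\geq1$ and positive for $j\leq-1$. For $j=0$, it equals $[1+(3+\sqrt3)\xi]/6\geq0$. Since $w\geq\bar w$ at the nodes $j\leq0$, we get $\int\bar w(w-\bar w)\geq0$. The sum over $j$ is legitimate because $\bar w$ decays exponentially on the right and the terms are nonnegative on the left. Writing $w^2-\bar w^2=2\bar w(w-\bar w)+(w-\bar w)^2$, we see that $\bar w$ is the unique minimizer, and
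$$
\frac12\int(w^2-v_-^2)\geq\frac{\xi^2}6\,\frac{1+q+q^2}{1-q^2}-\frac{\xi^3}6=\frac{F(\xi)}2 .
$$

\subsection{Upper bounds}
For the inversion, let $k=\lfloor s/T_0\rfloor$ and $T_1=\min\big(\frac sk,\frac{s'}{N-k-1}\big)\geq T_0$. For $T\in[T_0,T_1]$, keep the first bang during the initial time $kT$ and the second one during the final time $(N-k-1)T$. Join the two resulting points by a chord in the $(r,z)$ plane. The total duration $\mathcal{T}(T)$ is continuous in $T$ and equal to $t^*+O(N^{-3})$. We have $\mathcal{T}(T_0)\geq NT_0$. At $T_1$, the chord lies on one of the bang arcs, so that $\mathcal{T}(T_1)=t^*\leq NT_1$. Hence $\mathcal{T}(T)=NT$ for some $T$, which means that the chord lasts exactly one period. Then $T=T_0+O(N^{-4})$, and the rescaled profile tends to the minimizer of (i). This proves the upper bound of Theorem~\ref{th2}.

For the Landau-Zener problem, choose integers $k$ with $s/T_0-k\to\xi\in\Xi$. Fix $K\geq1$ and let $T\in[T_0,T_0+N^{-3}]$, so that $s/T-k\to\xi$ uniformly. Apply $k$ bang steps, then $K-1$ steps with the slopes of $\bar w$, then one step whose slope brings $z$ to zero. As a function of this last slope $\omega$, the rescaled final height converges in $C^1$ to $\xi q^{K-1}+\omega$. For large $N$, the required slope is thus unique, admissible and continuous in $T$. Use the symmetric construction at the other end, and join the two parts along the equator. The total duration is
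$$
\mathcal{T}(T)=t^*+(F_K+o(1))T_0^3,
$$
where $F_K\to F(\xi)$ as $K\to\infty$. It is at least $NT$ for $T=T_0$, and smaller than $NT$ for $T=T_0+N^{-3}$. At a point where $\mathcal{T}(T)=NT$, the equatorial arc lasts exactly $N-2k-2K$ periods, and the pulse has $N$ equal steps. Letting $K\to\infty$ proves the upper bound of Theorem~\ref{th3}.

\subsection{Lower bounds}
We now know that $t_N-t^*=O(N^{-3})$, so that Lemma~\ref{compact} applies to the optimal discrete pulses. Along the limit trajectory, $L=X\times P$ is nonzero, is orthogonal to $X$ and obeys Eq.~\eqref{one}, and $h=L_x$. The condition $\omega h=|h|$ gives $L_x=0$ at a junction. Since $z=0$ and $y\neq0$ there, we deduce that $L=\lambda e_z$ with $\lambda\neq0$. On the adjacent bang arc, at a time $t'$ from the junction,
$$
h=\lambda\omega\Delta\,\frac{1-\cos\Omega t'}{\Omega^2},
$$
which does not vanish for $0<|t'|<2\pi/\Omega$. By Eq.~\eqref{pmp} and uniform convergence, the discrete pulses therefore take exactly the bang values outside any fixed neighborhood of the equatorial arc when $N$ is large. They are detours.

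Since $\mathcal{E}\geq0$, such a detour passes each abscissa $r$ with a delay at most $t_N-t^*=O(N^{-3})$. Its rescaled nodes thus converge to the points $j-\xi$, where $\xi$ is the limit of $s/T_0$ modulo 1. The rescaled profiles are 1-Lipschitz, and they are bounded in $L^2(-1,1)$ by Eq.~\eqref{delay}. A subsequence converges locally uniformly to a function $w$ admissible in (i) or (ii). By Eq.~\eqref{delay} and Fatou's lemma, the lower limit of the delay at this junction, divided by $T_0^3$, is at least the corresponding minimum.

For the inversion, exchanging $s$ and $s'$ changes $\xi$ into $1-\xi$, so that the four trajectories give the same bound. For the Landau-Zener problem, the second junction contributes another $F(\xi)/2$ by symmetry. This proves the two theorems. As the upper and lower bounds coincide, $w$ must be the minimizer $\bar w$ in case (ii). Its slopes are the amplitudes given after Theorem~\ref{th3}.

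\section{Proof of the general convergence law}\label{appC}
All controls are rescaled to $[0,t^*]$. Let $E(\tau,v)$ be the final state when the right-hand side of Eq.~\eqref{sys}, with control $v$, is multiplied by $\tau/t^*$. The map $E$ is smooth on $\mathbb{R}\times L^\infty$. Let $u$ be a regular optimal control and $p=P(t^*)$. At the point $(t^*,u)$, we have
$$
p\cdot\partial_\tau E=\frac1{t^*}\int H_P\,dt=1,\qquad p\cdot\partial_vE\,w=\int h\cdot w\,dt .
$$

\subsection{Correction of the final state}
Suppose that $\tau_N\to t^*$, that the controls $v_N$ have unit norm and converge uniformly to $u$, and that $E(\tau_N,v_N)=X_f+e_N$. We claim that $X_f$ can be reached exactly in the time
\begin{equation}\label{correct}
\tau_N-p\cdot e_N+o(|e_N|).
\end{equation}
If the $v_N$ are piecewise constant on grids whose steps tend to zero, the corrected controls can be taken on the same rescaled grids.

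By the second regularity condition, the image under $\partial_vE$ of the variations $w$ with $w(t)\perp u(t)$ has annihilator $\mathbb{R}p$. This image is thus $\ker p$. Choose continuous variations $w_i\perp u$ whose images form a basis of $\ker p$. Let $w_i^N$ be $w_i$, or its step average in the piecewise constant case. In a chart of $M$, the maps
$$
\Psi_N(\delta,c)=E\Big(\tau_N+\delta,\frac{v_N+\sum_ic_iw_i^N}{|v_N+\sum_ic_iw_i^N|}\Big)
$$
converge in $C^1$ near the origin to a map $\Psi$ with $d\Psi(0)$ invertible. The inverse function theorem gives a solution of $\Psi_N=X_f$ of size $O(|e_N|)$, which satisfies $e_N+d\Psi(0)(\delta,c)=o(|e_N|)$. Applying $p$ proves Eq.~\eqref{correct}.

\subsection{Effect of sampling}
Consider grids with steps $I_k$ of lengths $T_k$ and midpoints $m_k$, such that $\max_kT_k\to0$. Let $(\tau_N,v_N)$ reach $X_f$ and converge uniformly to $(t^*,u)$, with adjoint states $P_N\to P$ and switching vectors $h_N$. We assume that $v_N$ is either $u$ or constant on each step. Then $h_N\to h$ and $\dot h_N\to\dot h$ uniformly, and $\ddot h_N$ is uniformly bounded inside the steps.

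Define $a_N=h_N/|h_N|$, and let $b_N$ be the normalized average of $h_N$ on each step. On $I_k$, we have $a_N-b_N=\dot a_N(m_k)(t-m_k)+O(T_k^2)$. Hence $\int_{I_k}(a_N-b_N)=O(T_k^3)$ and, uniformly in $k$,
\begin{equation}\label{cell}
\int_{I_k}h_N\cdot(a_N-b_N)=\frac12\int_{I_k}|h_N|\,|a_N-b_N|^2=\frac{T_k^3}{24}\big(f(m_k)+o(1)\big).
\end{equation}

Let $v'_N=v_N\pm(a_N-b_N)$ on a set $\mathcal{K}$ of steps and $v'_N=v_N$ elsewhere. Put $\epsilon_N=\sum_{\mathcal{K}}T_k^3$. The primitive of $v'_N-v_N$ is $O(T_k^2+\epsilon_N)$ on a step of $\mathcal{K}$, and $O(\epsilon_N)$ on the other steps and at the nodes. Its $L^1$ norm is $O(\epsilon_N)$. An integration by parts in the Duhamel formula gives the same pointwise bounds for the difference $X'_N-X_N$ of the trajectories. In particular, $e_N=E(\tau_N,v'_N)-X_f=O(\epsilon_N)$. We also have the exact identity
$$
P_N(t^*)\cdot e_N=\frac{\tau_N}{t^*}\int\sum_j(v'_N-v_N)_j\,P_N^\intercal H_jX'_N\,dt .
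$$
Replacing $X'_N$ by $X_N$ introduces an error of order $\sum_{\mathcal{K}}T_k^2(T_k^2+\epsilon_N)=o(\epsilon_N)$. Equation~\eqref{cell} then leads to
\begin{equation}\label{gain}
p\cdot e_N=\pm\frac1{24}\sum_{k\in\mathcal{K}}T_k^3f(m_k)+o(\epsilon_N).
\end{equation}

\subsection{Upper and lower bounds}
Take any optimal control $u$, with $\tau_N=t^*$ and $v_N=u=a_N$, and replace it by $b_N$ on all the steps. If $T_k=O(1/N)$, Eqs.~\eqref{correct} and~\eqref{gain} provide an $N$-step pulse reaching the target in the time
$$
t^*+\frac1{24}\sum_kT_k^3f(m_k)+o(N^{-2}).
$$
Equal steps give the first upper bound of Theorem~\ref{th4}. For the second one, choose steps carrying equal integrals of $(f+\eta)^{1/3}$, as suggested by Ref.~\cite{bini}, and let $\eta\to0^+$.

Conversely, take optimal discrete pulses $u_N$ of durations $\tau_N=t_N$ or $\hat t_N$, along a subsequence realizing the lower limit of $N^2(\tau_N-t^*)$. By the upper bounds, Lemma~\ref{compact} applies and provides an optimal limit $u$. If $u$ is constant, then $f=0$ and there is nothing to prove. Otherwise, $u$ is analytic and is constant on no interval, so that the longest step tends to zero. The limit adjoint state then satisfies $u\cdot h=|h|$. By regularity, it is a positive multiple of $P$, and we may normalize so that $P_N\to P$. Equation~\eqref{pmp} shows that $u_N=b_N$, which converges uniformly to $u$.

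Fix $\eta>0$, and replace $b_N$ by $a_N$ on the set $\mathcal{K}$ of steps where $f(m_k)\geq\eta$. The new control has unit norm. After correction it reaches $X_f$, and its duration cannot be smaller than $t^*$. Equations~\eqref{correct} and~\eqref{gain} therefore give
$$
\tau_N-t^*\geq\frac{1+o(1)}{24}\sum_{k\in\mathcal{K}}T_k^3f(m_k).
$$
For equal steps, the sum is at least $(t^*/N)^2\big(\int f-\eta t^*+o(1)\big)$. For free steps, H\"older's inequality bounds it from below by
$$
\frac1{N^2}\Big(\sum_{k\in\mathcal{K}}T_kf(m_k)^{1/3}\Big)^3\geq\frac1{N^2}\Big(\int f^{1/3}-\eta^{1/3}t^*+o(1)\Big)^3 .
$$
Letting $\eta\to0$, we find that the lower limit is at least the constant associated with $u$. The upper limit is at most the constant associated with any optimal control. The limits thus exist and the minima are attained, which proves Theorem~\ref{th4}.

\end{document}
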